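\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exmp}[teo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The frog model on the $4$-ary tree]
{Local extinction for the frog model on the $4$-ary tree and on all trees of minimum degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the frog model on a rooted tree. Initially one particle is active at the root and the other vertices hold inactive particles. Active particles perform independent simple random walks and activate the particles they meet. For one particle per vertex of the $d$-ary tree, Hoffman, Johnson and Junge proved local survival (recurrence) when $d=2$ and local extinction (transience) when $d\ge5$, and they conjectured local extinction when $d=4$. We prove this conjecture. More generally, we show that the expected number of visits to the root is finite whenever all other vertices have degree at least five and hold independent numbers of particles with mean at most one. Neither the tree nor the initial configuration needs to be homogeneous. We also show that the probability of visiting a vertex decays exponentially in its distance from the root. The proof prunes the tree one vertex at a time, and rests on the fact that the rest of the system sees a branch only through the numbers of particles which come out of it.
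\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns a system of interacting random walks, known as the \textit{frog model}, on an infinite, locally finite tree $T$ with root $o$. The process starts with one active particle at $o$ and $\eta(x)$ inactive particles at each vertex $x\ne o$. The $\eta(x)$ are independent random variables with values in $\N=\{0,1,2,\ldots\}$. Active particles perform independent simple random walks, and the first visit to a vertex activates all the particles lying there. The basic case is $\eta\equiv1$ on the $d$-ary tree $\T_d$, in which every vertex has $d$ children.

Let $N$ be the total number of visits to $o$, including the one at time $0$. In the terminology of \cite{BMZ}, there is \textit{local survival} if $\pr(N=\infty)>0$ and \textit{local extinction} otherwise. Almost sure local survival is also called \textit{recurrence}, and local extinction is also called \textit{transience}. Since particles never die, the process always survives globally.

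On $\Z^d$ with one particle per site there is almost sure local survival in every dimension \cite{TW}; see \cite{Popov} for sparse initial configurations. For walks on $\Z$ which drift to the right, the question was settled by Gantert and Schmidt \cite{GS} for i.i.d.\ configurations, and by Bertacchi, Machado and Zucca \cite{BMZ} for nonhomogeneous drifts. In \cite{BMZ} the particle from $n$ jumps to the left with probability $l_n<1/2$. All particles are activated, and there is local survival exactly when $\sum_n (l_n/(1-l_n))^n=\infty$. On $\T_d$ the distance of a particle from the root is a walk of this kind, and a particle from level $n$ hits $o$ with probability $d^{-n}$. Level $n$ holds $d^n$ particles, however, so everything depends on the proportion of them which is activated.

The problem on trees goes back to Alves, Machado and Popov \cite{AMP}. Hoffman, Johnson and Junge \cite{HJJ17} showed that the model with one particle per vertex is recurrent on $\T_2$ and transient on $\T_d$ for $d\ge5$. They conjectured that it is recurrent on $\T_3$ and transient on $\T_4$; these two cases are listed as open also in \cite{HJJ16,JJ16,MRgw}. Rosenberg \cite{Ros} proved recurrence on the tree in which the number of children alternates between three and two. For Poisson numbers of particles, a phase transition in the density is known on $\T_d$ \cite{HJJ16,JJ16}, on Galton--Watson trees under mild assumptions \cite{MRgw}, and on nonamenable trees of bounded degree \cite{MRna}.

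The standard way to prove transience is to dominate the process by a branching random walk. On $\T_d$ this works when the mean number of particles per vertex is below $(d-1)^2/(4d)$ (see \cite{HJJ16}), which covers $\eta\equiv1$ for $d\ge6$. The case $d=5$ was reached in \cite{HJJ17} with a multitype branching random walk and the help of a computer. For $d=4$ the bound $(d-1)^2/(4d)$ is only $9/16$. We prove transience on $\T_4$ by a different comparison.

We use the following construction. Put $\eta(o)=1$ and take independent simple random walks $\{Z^{x,i}_n\}_{n\in\N}$, for $x\in T$ and $i\ge1$, with $Z^{x,i}_0=x$ and independent of $\eta$. The set of visited vertices is the smallest set $\mathcal V\ni o$ which contains the range of $Z^{x,i}$ whenever $x\in\mathcal V$ and $i\le\eta(x)$. Then
\begin{equation}\label{eq:N}
N=\sum_{x\in\mathcal V}\ \sum_{i=1}^{\eta(x)}\ \sum_{n\in\N}\one_{\{Z^{x,i}_n=o\}}.
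\end{equation}
Thus $\mathcal V$ and $N$ do not depend on the order in which the particles move. They can only increase if particles are added or if trajectories are prolonged.

The paper is organized as follows. Section~\ref{sec:main} contains the main results. Theorem~\ref{th:main} bounds $\E N$ on every tree whose vertices other than the root have degree at least five, and Corollary~\ref{cor:four} is the conjectured transience on $\T_4$. Theorem~\ref{th:decay} shows that distant vertices are exponentially unlikely to be visited. In Section~\ref{sec:finite} we describe the comparison behind these results. Proposition~\ref{pro:star} concerns a tree with a single branching vertex, and Proposition~\ref{pro:prune} uses it to prune an arbitrary finite tree. Section~\ref{sec:final} discusses some further questions, and the proofs are collected in Section~\ref{sec:proofs}. Their only numerical input is the list of fifteen polynomials in Table~\ref{tab}, which can be computed by hand.

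\section{Local extinction}\label{sec:main}

Throughout this section we assume that
\begin{equation}\label{eq:hyp}
\deg(x)\ge5\quad\text{and}\quad \E\,\eta(x)\le1\qquad\text{for all }x\ne o.
\end{equation}
The degrees may be unbounded, the root may have any degree, and the law of $\eta(x)$ may depend on $x$. We write $|x|$ for the distance between $x$ and $o$.

\begin{teo}\label{th:main}
If \eqref{eq:hyp} holds, then
\[
\E N\le \deg(o)+\frac{100}{61}.
\]
In particular there is local extinction.
\end{teo}

The tree $\T_4$ with $\eta\equiv1$ satisfies \eqref{eq:hyp} with equality.

\begin{cor}\label{cor:four}
The frog model with one particle per vertex is transient on $\T_4$ and on the $5$-regular tree. On $\T_4$ the expected number of returns to the root is less than $5$.
\end{cor}

Theorem~\ref{th:main} also contains the case $d=5$ of \cite{HJJ17}. The next result describes the part of the tree which the process reaches.

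\begin{teo}\label{th:decay}
If \eqref{eq:hyp} holds, then for every $x\ne o$
\[
\pr(x\in\mathcal V)\le(\deg(o)+2)\,\theta^{|x|-1},\qquad\text{where }\theta=0.995.
\]
\end{teo}

By Markov's inequality and the Borel--Cantelli Lemma, the proportion of visited vertices at level $n$ almost surely tends to $0$ exponentially fast.

\begin{exmp}
Let the $\eta(x)$ be Poisson variables with mean $\lambda$ on $\T_4$. There is local extinction for all $\lambda\le1$, whereas the branching random walk bound requires $\lambda\le9/16$. The same conclusion holds on almost every Galton--Watson tree whose offspring distribution is supported on $\{4,5,\ldots\}$.
\end{exmp}

\begin{rem}
Shortening the trajectories decreases $\mathcal V$ and $N$. Both theorems therefore hold for mortal particles as well, for instance with the nonhomogeneous geometric lifespans of \cite{BMZ}.
\end{rem}

\section{Comparison of finite systems}\label{sec:finite}

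The idea is to replace a whole branch of the tree by a single leaf. This leaf sends back each incoming particle with a fixed probability, and releases some additional particles at the first visit only. We fix the constants
\[
r=0.39,\qquad \varepsilon=0.02.
\]
We denote by $B$, $B'$ and $Y$ random variables, independent of each other and of everything else, such that $B$ is Bernoulli$(r)$, $B'$ is Bernoulli$(\varepsilon)$, and $Y$ has generating function
\[
g(y)=0.51+0.37\,y+0.12\,y^2.
\]
Note that $\E Y=0.61$, so that $\E(B+Y)=1$.

\subsection{Capped trees}

A \textit{capped tree} is a finite tree with root $o$ and at least one edge, in which every vertex other than $o$ has either no children or at least four. Vertices of the first kind are called \textit{terminals} and those of the second kind \textit{inner vertices}. An active particle makes the following \textit{moves}.
\begin{itemize}
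\item At an inner vertex, it jumps to a uniformly chosen neighbor.
\item At a terminal, it jumps to the parent with probability $r$ and dies otherwise.
\item At $o$, it jumps to a uniformly chosen neighbor if the root is declared \textit{reflecting}, and it dies if the root is declared \textit{absorbing}.
\end{itemize}
An inner vertex $x$ holds $\eta(x)$ inactive particles, where $\E\,\eta(x)<\infty$. They are activated at the first visit to $x$. A terminal holds a number of inactive particles distributed as $Y$. At the first visit to the terminal they are activated and \textit{placed at its parent}. All these numbers are independent. We let $N$ be the number of moves made at $o$, that is, the number of visits to $o$. The total number of moves has finite mean, since the expected number of particles is finite and their expected lifetimes are bounded.

A \textit{state} is a pair $(\xi,A)$, where $\xi(x)$ is the number of active particles at $x$ and $A$ is the set of unvisited vertices. We always assume that $o\notin A$, that $\xi=0$ on $A$, and that the children of a vertex of $A$ belong to $A$. The numbers of inactive particles on $A$ have not been revealed and have their original laws. The \textit{value} $\Phi(\xi,A)$ is the expectation of $N$ for the system started from $(\xi,A)$.

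As in \eqref{eq:N}, the variable $N$ is determined by the trajectories. We may therefore move one particle at a time, choosing it in any way that depends only on the past. In particular, if $\xi(x)\ge1$ and $(\xi',A')$ is the random state obtained after one move of a particle at $x$, then
\begin{equation}\label{eq:step}
\Phi(\xi,A)=\one_{\{x=o\}}+\E\,\Phi(\xi',A').
\end{equation}

The following concavity property is due, for the usual frog model, to Johnson and Junge \cite{JJ18}. We write $\delta_u$ for the configuration with a single particle at $u$.

\begin{lem}\label{lem:concave}
Let $(\xi,A)$ be a state of a capped tree. The following functions of $n\in\N$ are nondecreasing and concave:
\begin{enumerate}
\item $\Phi(\xi+n\delta_u,A)$, where $u\notin A$;
\item the value $\Phi(\xi,A)$ computed with $\eta(x)=n$, where $x\in A$ is an inner vertex.
\end{enumerate}
\end{lem}

This suggests the increasing concave order. For integrable $\N$-valued random variables we write $X\preceq X'$ if $\E\varphi(X)\le\E\varphi(X')$ for every nondecreasing concave $\varphi\colon\N\to\mathbb R$.

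\subsection{Stars and pruning}

From now on each inner vertex holds exactly one particle. A \textit{star} consists of an inner vertex $v$ with exactly four children, all of them terminals, together with these children. Let $u$ be the parent of $v$.

Suppose that the star is unvisited. Send particles from $u$ to $v$, one after another. After each entry, move the active particles in the star until all of them have died or jumped to $u$. Let $X_k$ be the number of particles which jump to $u$ as a result of the $k$-th entry.

If $v$ were a terminal, these outputs would be independent, the first distributed as $B+Y$ and the others as $B$. The outputs of a star are dependent, because they are all affected by the number of terminals visited so far. An entry which finds at most two visited terminals has mean output larger than $r$. The rest of the system, however, does not observe the number of visited terminals; it only observes $X_1,X_2,\ldots$ We show that, given any earlier outputs, the next output has mean at most $r$, with a single exception. The exception can be paid for in advance.

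\begin{pro}\label{pro:star}
The outputs of a star have the following properties.
\begin{enumerate}
\item $X_1+B'\one_{\{X_1=2\}}\preceq B+Y$. Moreover $\E X_1\le0.995$.
\item Conditionally on $X_1=2$, we have $X_2\preceq B+B'$.
\item Let $k\ge1$, and let $H=\{X_1=s_1,\ldots,X_k=s_k\}$ have positive probability. Unless $k=1$ and $s_1=2$, conditionally on $H$ we have $X_{k+1}\preceq B$.
\end{enumerate}
\end{pro}

As a consequence, a star can be replaced by a terminal, whatever surrounds it. In the next statement deleted vertices are also removed from $A$, and the root may be reflecting or absorbing.

\begin{pro}\label{pro:prune}
Let $(\xi,A)$ be a state of a capped tree with one particle per inner vertex. Let $v$ be an inner vertex whose children are all terminals and all belong to $A$.
\begin{enumerate}
\item If $v$ has more than four children, then deleting one of them does not decrease the value.
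\item If $v$ has exactly four children and $v\in A$, then deleting them and turning $v$ into an unvisited terminal does not decrease the value.
\end{enumerate}
\end{pro}

Starting from one particle at the root, these two operations reduce any capped tree to a root surrounded by terminals, for which $\E N$ is easily bounded.

\section{Final Remarks}\label{sec:final}

The degree five in \eqref{eq:hyp} cannot be replaced by three, since the model with one particle per vertex is recurrent on $\T_2$. According to the other half of the conjecture in \cite{HJJ17}, it cannot be replaced by four either. Our comparison gives upper bounds only, and we do not address recurrence on $\T_3$.

The constants in Theorems~\ref{th:main} and~\ref{th:decay} have not been optimized. The choice $\E(B+Y)=1$ is what allows Proposition~\ref{pro:prune}(1) to deal with all larger degrees at once.

The proof of Proposition~\ref{pro:prune}(2) uses the star only through Proposition~\ref{pro:star}. For another degree, another law of $\eta$ or a biased walk, one may thus look for a probability $r$ and a law of $Y$ which satisfy the analogous inequalities. One may also let the return probability of a terminal decrease with the number of entries. It would be interesting to know whether terminals of this kind can certify local extinction throughout the transient phase.

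\section{Proofs}\label{sec:proofs}

We first deduce the two theorems from the results of Section~\ref{sec:finite}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $L\ge1$, let $N_L$ be the number of visits to $o$ when the particles at all vertices $x$ with $|x|>L$ are removed. Every activated particle is reached through a finite chain of activations, so $N_L\uparrow N$. It suffices to bound $\E N_L$.

By \eqref{eq:hyp}, the function $x\mapsto4^{-|x|}$ is superharmonic outside $o$. Hence a walk started at $c\ne o$ hits the parent of $c$ with a probability $r_c\le1/4$. For each $c$ with $|c|=L+1$, collapse every excursion of a particle into the subtree of $c$ to a single visit to $c$. This visit is followed by a jump to the parent if the excursion is finite, and by death otherwise.

We obtain the system on the capped tree $\{x\colon|x|\le L+1\}$ with reflecting root, except that the terminals hold no particles and have return probabilities $r_c$. Raising each $r_c$ to $r$ prolongs the trajectories, and filling the terminals adds particles. Thus $\E N_L$ is at most the value of this capped tree in the state where $\xi=\delta_o$ and all vertices other than $o$ are unvisited.

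Next we replace the variables $\eta(x)$ by $1$, one at a time. By Lemma~\ref{lem:concave}(2), Jensen's inequality and $\E\,\eta(x)\le1$, the value does not decrease.

As long as there are inner vertices, choose one at maximal distance from $o$. Its children are terminals. Reduce their number to four by Proposition~\ref{pro:prune}(1), and then turn the vertex into a terminal by Proposition~\ref{pro:prune}(2). After finitely many steps only the root and $\deg(o)$ terminals are left, and the value has not decreased.

In this last system, a visit to $o$ is the initial one, or a return from a terminal, or the first position of a particle released by a terminal. Each move at $o$ is followed by a return with probability $r$. Therefore the value $\Phi$, which is finite, satisfies
\[
\Phi\le1+r\,\Phi+\deg(o)\,\E Y.
\]
Since $\E Y=1-r=0.61$, we get $\Phi\le\deg(o)+100/61$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:decay}]
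We begin with an estimate for a single branch. Suppose that \eqref{eq:hyp} holds and that the root has only one neighbor $v$. Place $K\ge1$ active particles at $v$, activate the $\eta(v)$ particles there, and stop all particles which reach the root. We claim that
\begin{equation}\label{eq:branch}
\E(\text{number of particles stopped at the root})\le\theta K.
\end{equation}
Indeed, truncate and cap the tree as in the previous proof, now with an absorbing root. Replace every $\eta(x)$ by $1$, using Lemma~\ref{lem:concave}(1) for $x=v$ and Lemma~\ref{lem:concave}(2) for the other inner vertices. By Proposition~\ref{pro:prune} we may turn the children of $v$ into terminals and then reduce their number to four. What remains is a star which receives $K$ particles, so its value is $\E(X_1+\cdots+X_K)$. Proposition~\ref{pro:star} gives $\E X_1\le\theta$ and $\E X_k\le r+\varepsilon\le\theta$ for $k\ge2$. This proves \eqref{eq:branch}.

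Now consider a general $T$, and let $o=x_0,x_1,\ldots,x_n=x$ be the path from $o$ to $x$. By monotone convergence we may assume that only finitely many vertices hold particles. Start one active particle at $x_1$, and stop all particles which reach $o$. For $1\le k\le n$, let $U_k$ be the number of particles which reach $x_k$ when particles are also stopped there, without activating those at $x_k$. Thus $U_1=1$.

To generate $U_{k+1}$, first run the process which defines $U_k$. Then activate the particles at $x_k$ if $U_k\ge1$, and let the $U_k$ particles stopped there continue. Given the first stage, these particles perform independent simple random walks, and the numbers of particles at the vertices not yet activated have their original laws.

Delete the descendants of $x_{k+1}$, take $x_{k+1}$ as the root, and attach copies of $\T_4$ without particles to $o$ until its degree is at least five. The second stage is dominated by the process in \eqref{eq:branch} on this tree, with $v=x_k$ and $K=U_k$. Indeed, we only have to refill the activated vertices and to let particles continue after they reach $o$. Hence $\E U_{k+1}\le\theta\,\E U_k$. So the process stopped at $o$ visits $x$ with probability at most $\E U_n\le\theta^{n-1}$. The same bound holds if some vertices are emptied beforehand.

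Finally, run the original process as follows. Particles arriving at $o$ wait there. One of them is released only when the trajectories of all other active particles have been revealed, either up to their next visit to $o$ or entirely. There are $N$ releases. Given the past, each of them leads to a visit to $x$ before the next release with probability at most $\theta^{n-1}$. Thus $\pr(x\in\mathcal V)\le\theta^{n-1}\E N$, and we conclude by Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:concave}]
Label by $1,2,\ldots$ the particles whose number varies. Their trajectories are i.i.d.\ and independent of everything else. For a finite set $J$ of labels, let $N(J)$ be the number of visits to $o$ when the labelled particles present are those of $J$.

In case (2), whether $x$ is visited does not depend on $J$, and if it is not visited then $N(J)$ does not depend on $J$ either. If $x$ is visited, and always in case (1), all the particles of $J$ become active. Let $C_0$ be the set of particles which are ever active when $J=\emptyset$. Let $C_j$ consist of particle $j$ and of the unlabelled particles which can be reached from it by a chain of activations through unlabelled particles. The set of particles which are ever active is then $C_0\cup\bigcup_{i\in J}C_i$.

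For $j\notin J$, the difference $N(J\cup\{j\})-N(J)$ is therefore the number of visits to $o$ made by the particles of
\[
C_j\setminus\Big(C_0\cup\bigcup_{i\in J}C_i\Big).
\]
In every case this difference is nonnegative and nonincreasing in $J$. Take $j=n+2$, compare $J=\{1,\ldots,n\}$ with $J=\{1,\ldots,n+1\}$, and take expectations. Since $\E N(J)$ depends only on the size of $J$, the claim follows.
\end{proof}

To prove Proposition~\ref{pro:star} we need a criterion for the order $\preceq$ and the exact law of the outputs of a star.

\begin{lem}\label{lem:order}
Let $X$ and $X'$ be $\N$-valued, with $X'\le m$ almost surely for some integer $m\ge1$. If $\E X\le\E X'$ and $\E(X\wedge i)\le\E(X'\wedge i)$ for $1\le i<m$, then $X\preceq X'$.
\end{lem}

\begin{proof}
Let $\varphi$ be nondecreasing and concave, and put $a_i=\varphi(i)-\varphi(i-1)$, so that $a_1\ge a_2\ge\cdots\ge0$. The function
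\[
\psi(n)=\varphi(0)+a_m n+\sum_{i=1}^{m-1}(a_i-a_{i+1})(n\wedge i)
\]
equals $\varphi$ on $\{0,\ldots,m\}$ and is at least $\varphi$ everywhere. Hence $\E\varphi(X)\le\E\psi(X)\le\E\psi(X')=\E\varphi(X')$.
\end{proof}

We divide the evolution of a star into \textit{rounds}. A round starts with one active particle at $v$. We move this particle, and all those released by terminals during the round, until each of them has died or jumped to $u$. A particle which reaches a terminal is moved again at once. Thus a particle leaving $v$ jumps to $u$ with probability $1/5$. Otherwise it chooses a terminal, and it is replaced at $v$ by a number of particles distributed as $B$ if that terminal was already visited, and as $B+Y$ if it was not.

The first entry into the star gives rise to two rounds, one for the entering particle and one for the particle of $v$. Every later entry gives rise to one round. If $R_j$ is the number of jumps to $u$ in the $j$-th round, then
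\begin{equation}\label{eq:XR}
X_1=R_1+R_2,\qquad X_k=R_{k+1}\quad(k\ge2).
\end{equation}
For $i,k\in\{0,\ldots,4\}$ and $s\in\N$, let $M_s(i,k)$ be the probability that a round which starts with $i$ visited terminals produces $s$ jumps to $u$ and ends with $k$ visited terminals. Given $i$, the round is independent of the earlier ones. We regard $M_s$ as an upper triangular $5\times5$ matrix, and we put
\[
F_{ik}(z)=\sum_{s}M_s(i,k)z^s,\qquad \mu_i=\sum_{s,k}s\,M_s(i,k).
\]
The next lemma is a variant of the triangular equations for the final size of an epidemic (see Ball \cite{Ball}).

\begin{lem}\label{lem:round}
For $0\le k\le4$, let
\[
y_k=\frac{z+k(1-r)}{5-kr}=\frac{100z+61k}{500-39k},\qquad g_k=g(y_k).
\]
Then, for $0\le i\le k\le4$,
\begin{equation}\label{eq:F}
F_{ik}=\binom{4-i}{k-i}\,y_k\,g_k^{\,k-i}-\sum_{l=i}^{k-1}\binom{4-l}{k-l}\,F_{il}\,g_k^{\,k-l}.
\end{equation}
In particular $F_{ik}$ is a polynomial of degree at most $1+2(k-i)$. Moreover
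\begin{equation}\label{eq:mu}
\mu_i=\frac{1}{344}\Big(100+61\sum_{k=i}^4(k-i)F_{ik}(1)\Big).
\end{equation}
\end{lem}

\begin{proof}
Fix $z\in(0,1]$ and a set $\Lambda$ of $k$ terminals which contains the $i$ visited ones. During the round, let $s$ be the number of jumps to $u$ so far, $n$ the number of particles of the round at $v$, and $j$ the number of unvisited terminals in $\Lambda$. Consider
\[
z^s\,y_k^{\,n}\,g_k^{\,j}\,\one_{\{\text{all visited terminals belong to }\Lambda\}}.
\]
When a particle leaves $v$, this quantity is multiplied by $z/y_k$ if the particle jumps to $u$, and by $0$ if it chooses a terminal outside $\Lambda$. If it chooses a terminal of $\Lambda$, visited or not, the mean factor is $(1-r+ry_k)/y_k$. Since $5y_k=z+k(1-r+ry_k)$, the quantity is a bounded martingale.

By symmetry, given the output of the round and given that it ends with $l\le k$ visited terminals, these all belong to $\Lambda$ with probability $\binom{k-i}{l-i}/\binom{4-i}{l-i}$. Optional stopping yields
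\[
y_k\,g_k^{\,k-i}=\sum_{l=i}^k\frac{\binom{k-i}{l-i}}{\binom{4-i}{l-i}}\,F_{il}\,g_k^{\,k-l}.
\]
Multiplying by $\binom{4-i}{k-i}$ we get \eqref{eq:F}.

Let $t$ be the expected number of moves made at $v$ during the round. Each of them is made by the initial particle, by a particle sent back from a terminal, or by a particle just released. Hence
\[
t=1+\frac{4r}{5}\,t+\E Y\sum_{k=i}^4(k-i)F_{ik}(1).
\]
Since $\mu_i=t/5$, this gives \eqref{eq:mu}.
\end{proof}

\begin{table}[ht]
\centering
{\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccccc|c}
$(i,k)$ & $s=0$ & $s=1$ & $s=2$ & $s=3$ & $s=4$ & $s=5$ & $F_{ik}(1)$\\ \hline
$(0,0)$ &         & .200000 &         &         &         &         & .200000\\
$(0,1)$ & .296960 & .084098 & .008887 & .000382 &         &         & .390327\\
$(0,2)$ & .123334 & .062727 & .013433 & .001518 & .000091 & .000002 & .201105\\
$(0,3)$ & .065647 & .048583 & .015863 & .002965 & .000343 & .000025 & .133427\\
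$(0,4)$ & .029468 & .028849 & .012793 & .003374 & .000583 & .000069 & .075140\\ \hline
$(1,1)$ & .132321 & .216920 &         &         &         &         & .349241\\
$(1,2)$ & .294899 & .086679 & .009431 & .000405 &         &         & .391414\\
$(1,3)$ & .107431 & .056497 & .012430 & .001433 & .000087 & .000002 & .177880\\
$(1,4)$ & .039272 & .029975 & .010053 & .001921 & .000226 & .000016 & .081465\\ \hline
$(2,2)$ & .289100 & .236967 &         &         &         &         & .526066\\
$(2,3)$ & .269544 & .082227 & .009195 & .000395 &         &         & .361360\\
$(2,4)$ & .066965 & .036372 & .008212 & .000964 & .000059 & .000002 & .112574\\ \hline
$(3,3)$ & .477807 & .261097 &         &         &         &         & .738903\\
$(3,4)$ & .192793 & .061007 & .006996 & .000300 &         &         & .261097\\ \hline
$(4,4)$ & .709302 & .290698 &         &         &         &         & 1
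\end{tabular}}
\medskip
\caption{The rational numbers $M_s(i,k)$, for $s\le5$, and $F_{ik}(1)$, obtained from \eqref{eq:F}. Each entry has error less than $2\cdot10^{-6}$. Blank entries are exactly $0$.}\label{tab}
\end{table}

\begin{proof}[Proof of Proposition~\ref{pro:star}]
Expanding \eqref{eq:F} gives Table~\ref{tab}. All the numbers below are computed from this table, and $\doteq$ denotes equality up to an error smaller than $10^{-4}$ in each coordinate. Vectors are indexed by $\{0,\ldots,4\}$, and inequalities between vectors hold coordinatewise.

\smallskip
\textit{Step 1: an invariant cone.}
Let $w$ be the column vector with entries $w_i=\mu_i-r$. By \eqref{eq:mu},
\begin{align*}
w&\doteq(0.1655,\ 0.0765,\ \phantom{-}0.0047,\ -0.0530,\ -0.0993)^{\top},\\
M_0w&\doteq(0.0169,\ 0.0019,\ -0.0196,\ -0.0445,\ -0.0704)^{\top},\\
M_1w&\doteq(0.0344,\ 0.0110,\ -0.0069,\ -0.0199,\ -0.0289)^{\top}.
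\end{align*}
It follows that
\begin{equation}\label{eq:small}
M_0w\le\tfrac14w,\qquad M_1w\le\tfrac14w.
\end{equation}
We also claim that
\begin{equation}\label{eq:large}
M_sw\le0\qquad\text{for all }s\ge2.
\end{equation}
For $s\ge2$ we have $M_s(i,0)=0$. Since $w_4<0$, it is enough to check that
\[
0.077\,M_s(i,1)+0.005\,M_s(i,2)\le0.052\,M_s(i,3).
\]
By the bound on the degree of $F_{ik}$, the left-hand side vanishes unless $i=0$ and $2\le s\le5$, or $i=1$ and $2\le s\le3$. For $i=0$ and $s=2$, the left-hand side is less than $0.00076$ and the right-hand side is greater than $0.00082$. In the other five cases the table shows that $M_s(i,3)\ge M_s(i,2)$ and $M_s(i,3)\ge2M_s(i,1)$, which suffices. This proves \eqref{eq:large}.

Let $\mathcal C$ be the cone of row vectors $\pi\ge0$ such that $\pi w\le0$. By \eqref{eq:small} and \eqref{eq:large},
\begin{equation}\label{eq:cone}
\pi M_s\in\mathcal C\qquad\text{if }\pi\in\mathcal C\text{ and }s\ge0,\text{ or if }\pi\ge0\text{ and }s\ge2.
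\end{equation}

\smallskip
\textit{Step 2: the first entry.}
Let $\pi_s(k)$ be the probability that $X_1=s$ and that $k$ terminals have been visited after the first entry. By \eqref{eq:XR}, the vector $\pi_s$ is row $0$ of the matrix $\sum_{a+b=s}M_aM_b$. We find
\[
\begin{array}{c|ccccc|c|r}
s&\pi_s(0)&\pi_s(1)&\pi_s(2)&\pi_s(3)&\pi_s(4)&\pr(X_1=s)&\pi_sw\ \ \\ \hline
0&0&0.0393&0.1232&0.0965&0.0535&0.3125&-0.0068\\
1&0&0.1349&0.1226&0.1063&0.0692&0.4330&-0.0016\\
2&0.0400&0.0362&0.0440&0.0493&0.0398&0.2093&0.0030
\end{array}
\]
with errors smaller than $10^{-4}$. Moreover
\[
\E X_1=\mu_0+\sum_{k=0}^4F_{0k}(1)\mu_k\doteq0.9949,
\]
so $\E X_1\le0.995$.

The variable $B+Y$ takes the values $0,1,2,3$ with the exact probabilities $0.3111$, $0.4246$, $0.2175$ and $0.0468$. For $\widetilde X=X_1+B'\one_{\{X_1=2\}}$ we have
\begin{align*}
\E(\widetilde X\wedge1)&=1-\pr(X_1=0)<0.6877,\\
\E(\widetilde X\wedge2)&=2-2\pr(X_1=0)-\pr(X_1=1)<0.9424,\\
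\E\widetilde X&=\E X_1+\varepsilon\,\pr(X_1=2)<0.9992.
\end{align*}
The corresponding quantities for $B+Y$ are $0.6889$, $0.9532$ and $1$. Lemma~\ref{lem:order} with $m=3$ proves (1).

\smallskip
\textit{Step 3: the later entries.}
Let $H=\{X_1=s_1,\ldots,X_k=s_k\}$ and $\pi_H=\pi_{s_1}M_{s_2}\cdots M_{s_k}$. The $i$-th coordinate of $\pi_H$ is the probability that $H$ occurs and that $i$ terminals have been visited after $k$ entries. Therefore
\begin{equation}\label{eq:posterior}
\E(X_{k+1}\mid H)=r+\frac{\pi_Hw}{\pr(H)}.
\end{equation}
By Step 2, $\pi_0$ and $\pi_1$ belong to $\mathcal C$. If $a+b\ge3$, then $a\ge2$ or $b\ge2$, so \eqref{eq:cone} gives $\pi_s\in\mathcal C$ for all $s\ge3$. The vector $\pi_2$ is not in $\mathcal C$, but
\[
\pi_2M_0w\doteq-0.0051,\qquad \pi_2M_1w\doteq-0.0007.
\]
Together with \eqref{eq:cone}, this shows that $\pi_2M_s\in\mathcal C$ for every $s\ge0$. Applying \eqref{eq:cone} repeatedly, we get $\pi_H\in\mathcal C$ unless $k=1$ and $s_1=2$. By \eqref{eq:posterior} we then have $\E(X_{k+1}\mid H)\le r$, and Lemma~\ref{lem:order} with $m=1$ proves (3).

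In the remaining case, \eqref{eq:posterior} gives
\[
\E(X_2\mid X_1=2)\le r+\frac{0.0031}{0.2092}<r+\varepsilon=\E(B+B').
\]
The coordinates of $\pi_2M_0$ add up to $\pr(X_1=2,\,X_2=0)\doteq0.1302$. Hence
\[
\pr(X_2\ge1\mid X_1=2)<0.38<r\le\pr(B+B'\ge1).
\]
Lemma~\ref{lem:order} with $m=2$ proves (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:prune}]
In both parts, $\Phi$ denotes the value function of the \textit{pruned} tree. We run the \textit{original} system in discrete steps, choosing the next particle by a fixed rule, and we let $N_t$ be the number of moves made at $o$ in the first $t$ steps. We construct $W_t\ge0$ such that $W_0$ is the value of the pruned system and $N_t+W_t$ is a supermartingale. Both processes are kept constant once no active particles remain. Then $\E N_t\le W_0$, and the claim follows by letting $t\to\infty$.

\smallskip
(1) Let $c$ be the child to be deleted. A step is one move, except that a particle which jumps to $c$ is moved again within the same step. Let $(\xi_t,A_t)$ be the state after $t$ steps, with $c$ omitted, and put $W_t=\Phi(\xi_t,A_t)$.

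Conditionally on the past and on not being a jump to $c$, the next move has the same law as in the pruned tree. By \eqref{eq:step}, it leaves $N_t+W_t$ unchanged in mean. A jump to $c$ is made at $v\ne o$, so it does not change $N_t$. It replaces one particle at $v$ by a random number of particles at $v$, whose conditional mean is $\E(B+Y)=1$ or $\E B<1$. By Lemma~\ref{lem:concave}(1) and Jensen's inequality, it does not increase $W_t$ in mean.

\smallskip
(2) Let $u$ be the parent of $v$. A step is one move of a particle outside the star. If this move is a jump from $u$ to $v$, the step also includes the subsequent moves inside the star, until the star contains no active particle. Thus the $k$-th jump from $u$ to $v$ replaces one particle at $u$ by $X_k$ particles at $u$. The sequence $(X_k)_{k\ge1}$ can be sampled in advance, independently of all the randomness outside the star.

After $t$ steps, let $K_t$ be the number of entries into the star, $\xi_t$ the configuration of active particles, and $A_t$ the set of unvisited vertices outside the star. The particle to be moved is chosen as a function of $\xi_t$. Let $\mathcal F_t$ be generated by the moves and activations which have occurred outside the star, including the jumps from $u$ to $v$, and by $X_1,\ldots,X_{K_t}$. On $\{K_t=k\}$, the conditional law of $X_{k+1}$ given $\mathcal F_t$ and given that the next move is an entry is its conditional law given $X_1,\ldots,X_k$. Define
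\[
W_t=\begin{cases}
\Phi(\xi_t,A_t\cup\{v\}) & \text{if }K_t=0,\\
(1-\varepsilon)\,\Phi(\xi_t,A_t)+\varepsilon\,\Phi(\xi_t+\delta_u,A_t) & \text{if }K_t=1\text{ and }X_1=2,\\
\Phi(\xi_t,A_t) & \text{otherwise.}
\end{cases}
\]

Suppose that the next particle to move is at $x$. Expand each term of $W_t$ by \eqref{eq:step}, moving a particle at $x$. This writes $W_t$ as $\one_{\{x=o\}}$ plus an average over the outcomes of the move, and these outcomes have the same probabilities in the two trees. Every outcome other than a jump from $u$ to $v$ also has the same effect in the two trees, and leaves $K_t$ unchanged. It therefore contributes the same amount to this average and to $\E(W_{t+1}\mid\mathcal F_t)$.

It remains to compare the contributions of a jump from $u$ to $v$. Put
\[
\varphi(n)=\Phi(\xi_t-\delta_u+n\delta_u,\,A_t),\qquad n\in\N.
\]
This function is $\mathcal F_t$-measurable, and it is nondecreasing and concave by Lemma~\ref{lem:concave}(1). We treat it as fixed in the expectations below. In the pruned tree, apply \eqref{eq:step} once more, to the particle which has arrived at the terminal $v$. Up to their common probability factor, the two contributions are as follows, where $k=K_t$:
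\[
\begin{array}{l|l|l}
 & \text{to }\E(W_{t+1}\mid\mathcal F_t) & \text{to }W_t\\ \hline
k=0 & \E\,\varphi\big(X_1+B'\one_{\{X_1=2\}}\big) & \E\,\varphi(B+Y)\\[2pt]
k=1,\ X_1=2 & \E\big(\varphi(X_2)\mid X_1=2\big) & \E\,\varphi(B+B')\\[2pt]
\text{otherwise} & \E\big(\varphi(X_{k+1})\mid X_1,\ldots,X_k\big) & \E\,\varphi(B)
\end{array}
\]
By parts (1), (2) and (3) of Proposition~\ref{pro:star} respectively, the first contribution in each row is at most the second. Since $N_{t+1}-N_t=\one_{\{x=o\}}$, the process $N_t+W_t$ is a supermartingale.
\end{proof}

\end{document}
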